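\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sp{\mathbb{S}^2}
\def\Ob{\overline{\Omega}}
\def\pscal#1#2{\left\langle#1,\,#2\right\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Serrin's problem at $p=\infty$ and spherical metrics]
{A classification based on the distance function:\\
Serrin's problem at $p=\infty$, spherical metrics,\\
and constant mean curvature surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, in dimension two and without assuming that the domain is bounded,
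the overdetermined Monge--Kantorovich system which is the limit as
$p\to+\infty$ of Serrin's problem for the $p$-Laplacian. We prove that the
complete flat surfaces with boundary of bounded curvature on which the system
is solvable are in explicit bijection with the spherical surfaces with
uniformly separated conical points. There is no restriction on the topology.
In particular, the simply connected solutions with $k\geq3$ ends correspond
one-to-one to the coplanar Alexandrov-embedded surfaces of constant mean
curvature with genus zero and $k$ ends. For domains of $\R^2$ we show that
the cut locus of every solution other than a disc is a balanced network of
straight edges. The only solutions contained in a half-plane are a disc and
a one-parameter family of periodic bands.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Alexandrov \cite{Al} and Serrin \cite{S} single out the ball
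among bounded domains, the first through the mean curvature and the second
through an overdetermined boundary value problem. Without boundedness both
problems have many more solutions, and the question becomes to describe all
of them. For overdetermined problems this line of research goes back to
Berestycki, Caffarelli and Nirenberg \cite{BCN}. It has been guided by the
expectation that the solutions mirror the surfaces of constant mean
curvature, see for instance \cite{DPW, RRS2}. In this paper we turn that
expectation into an exact correspondence for a problem governed by the
distance function.

The problem is the system of Monge--Kantorovich type
\begin{equation}\label{MK}
\begin{cases}
-\dive(v\nabla u)=f(u) & \text{in }\Omega,\\
u\geq0,\quad v\geq 0,\quad |\nabla u|\leq1,\quad (1-|\nabla u|)\,v=0
 & \text{a.e.\ in }\Omega,\\
u=0,\quad v=c & \text{on }\partial\Omega .
\end{cases}
\end{equation}
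For $f\equiv1$ it was introduced by Crasta and Fragal\`a \cite{CF} as the limit
of Serrin's problem for the $p$-Laplacian when $p\to+\infty$. In two
dimensions it is solvable exactly when the function
\begin{equation}\label{phi}
\varphi(y):=\int_0^{\lambda(y)}f(t)\,[1-t\kappa(y)]\,dt,
\qquad y\in\partial\Omega,
\end{equation}
is identically $c$ (see Section \ref{secMK}). Here $\kappa$ is the curvature
of $\partial\Omega$, and the \emph{cut value} $\lambda(y)$ is the length for
which the inner normal at $y$ remains a shortest path to the boundary.
It is proved in \cite{CF}, in every dimension and for $f\equiv 1$, that a
bounded starshaped domain with constant $\varphi$ is a ball.

Throughout the paper we fix a source $f$ and a constant $c$ such that
\begin{equation}\label{hyp}
f\in C([0,+\infty)),\qquad f>0,\qquad
0<c<\int_0^{+\infty}f(t)\,dt\leq+\infty .
\end{equation}
The last condition says that $\varphi\equiv c$ holds on some disc, whose
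radius we call $R$.

As for constant mean curvature surfaces, the natural class for a
classification allows the domain to overlap itself. By a \emph{flat domain}
we mean the interior $\Omega$ of a connected oriented surface $\Ob$ with
nonempty boundary, which is locally isometric to closures of planar $C^2$
domains and is complete for its length distance. Every connected open set
$\Omega\subsetneq\R^2$ of class $C^2$ is a flat domain, and every simply
connected flat domain immerses isometrically in $\R^2$. We call a flat domain
\emph{admissible} if $\varphi\equiv c$.

By a \emph{spherical cone surface} we mean a complete connected length space
$S$ with a nonempty subset $P$, such that $S\setminus P$ is an oriented
surface of curvature $1$ and the following holds for some $\varepsilon>0$.
The balls $B_\varepsilon(p)$, $p\in P$, are pairwise disjoint, and each
$B_\varepsilon(p)\setminus\{p\}$ has polar coordinates
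\[
(t,\phi)\in(0,\varepsilon)\times\R/\alpha_p\Z
\qquad\text{with metric}\qquad dt^2+\sin^2t\,d\phi^2 .
\]
Any angle $\alpha_p\in(0,+\infty]$ is allowed, with $\phi\in\R$ when
$\alpha_p=+\infty$. Flat domains and pairs $(S,P)$ are considered up to
orientation-preserving isometries. Our main result is the following.

\begin{theorem}\label{t:main}
There is an explicit bijection $\Omega\mapsto(S,P)$ between the admissible
flat domains whose boundary has bounded curvature and the spherical cone
surfaces. The domain $\Omega$ is homeomorphic to $S\setminus P$. The components
of $\partial\Omega$ correspond to the points of $P$, the compact ones to the
points of finite angle. The disc of radius $R$ corresponds to the round sphere
with one marked point.
\end{theorem}

In particular the set of solutions does not depend on $f$ and $c$. The
boundary of $\Omega$ is recovered from $(S,P)$ by quadratures, see
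\eqref{recover}.

We give two applications. The first concerns subsets of the plane, and needs
no assumption on the curvature, the topology or the behaviour at infinity.
There is a family of admissible domains
\[
\Omega_\tau=\{x\in\R^2:\ |x_2|<w_\tau(x_1)\},\qquad 0<\tau\leq g_0,
\]
with $w_\tau$ positive and periodic, which we call \emph{bands}. The number
$g_0$ is defined in Section \ref{secnot}, and $\Omega_{g_0}$ is a strip
(see Example \ref{e:band}).

\begin{theorem}\label{t:plane}
Let $\Omega\subsetneq\R^2$ be an admissible connected open set of class $C^2$,
different from a disc of radius $R$. Then its cut locus is the set of
non-differentiability of a convex, locally piecewise affine function on
$\R^2$, and $\partial\Omega$ is disconnected. Moreover, $\Omega$ is congruent
to a band as soon as one of the following conditions holds:
\begin{itemize}
\item[(i)] $\Omega$ is contained in a half-plane;
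\item[(ii)] $\partial\Omega$ has exactly two components;
\item[(iii)] $\partial\Omega$ is of class $C^3$.
\end{itemize}
\end{theorem}

This contains the planar case of the criterion of \cite{CF} for constant
$\varphi$, with no starshapedness. When (i)--(iii) are dropped, there are
admissible subsets of $\R^2$ with any number $k\geq3$ of ends, and others with
any number of holes (Example \ref{e:honey}).

The second application is the link with Alexandrov's problem. A
\emph{coplanar $k$-unduloid} is a properly Alexandrov-embedded surface in
$\R^3$ of mean curvature $1$, of genus zero and with $k$ ends, which lies in a
half-space. Each end is asymptotic to a Delaunay unduloid \cite{KKS}; its
\emph{necksize} $n_i\in(0,\pi]$ is the circumference of the necks of that
unduloid. Ends are labelled in cyclic order.

\begin{theorem}\label{t:cmc}
Let $k\geq3$. The simply connected admissible flat domains with $k$ boundary
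components are in bijection with the coplanar $k$-unduloids modulo rigid
motions. Each such domain has $k$ ends, and its $i$-th end is isometric to an
end of the band $\Omega_{\tau_i}$, where
\[
\tau_i=g_0\sin(n_i/2)
\]
and $n_i$ is the $i$-th necksize of the corresponding surface.
\end{theorem}

Let us compare these statements with earlier work. The closest precedent is
due to Traizet \cite{T}. He matched planar solutions of the overdetermined
problem for $\Delta u=0$ with minimal bigraphs, and so classified the finitely
connected ones. For the Laplacian with a source, Ros, Ruiz and Sicbaldi proved
that a planar domain with connected unbounded boundary which carries a bounded
solution is a half-plane \cite{RRS1}, and they found nontrivial exterior
domains \cite{RRS2}. For a constant source, periodic bands were constructed in
\cite{FMW, CFM} and bands have recently been classified by Hauswirth and Mira
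\cite{HM}. We do not know of a published classification with arbitrarily many
ends for an overdetermined problem of Serrin type with a positive source, nor
of previous results on \eqref{MK} in unbounded domains.

On the side of surfaces, coplanar $k$-unduloids were classified through
spherical metrics by Gro\ss e-Brauckmann, Kusner and Sullivan \cite{GKS}.
Theorem \ref{t:cmc} combines their theorem with ours. Their metric comes from
a conjugate minimal surface in the three-sphere, whereas ours comes from the
cut locus. We show that the cut locus of an admissible domain obeys, after a
change of variable, the same equations as the Voronoi graph of a spherical cone
surface. That graph was studied, for compact surfaces, by Mondello and Panov
\cite{MP}, and it is related to the decomposition into maximal discs of
Thurston and of Kulkarni and Pinkall \cite{KP}. The conservation law behind our
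equations plays the role of the balancing formula of \cite{KKS}.
The method is two-dimensional and specific to $p=\infty$: we prove nothing
about higher dimensions or finite $p$.

Section \ref{secnot} collects preliminaries, and Theorem \ref{t:main} is proved
in Section \ref{secgeo}. Theorems \ref{t:plane} and \ref{t:cmc} are derived in
Section \ref{secapp}. In Section \ref{secMK} we show that admissibility is
equivalent to the solvability of \eqref{MK}.

\section{Notation and preliminaries}\label{secnot}

Set
\[
F(t):=\int_0^tf,\qquad g(t):=ct-\int_0^tF,\qquad
M(t):=\int_0^ts f(s)\,ds=g(t)-tg'(t).
\]
We have $g''=-f<0$. By \eqref{hyp} there is $R>0$ such that $g>0$ on $(0,R)$,
$g(0)=g(R)=0$, and $g<0$ on $(R,+\infty)$. We denote by $\lambda_0$ the maximum
point of $g$ and put $g_0:=g(\lambda_0)$. For instance, if $f\equiv1$ then
$R=2c$ and $g(t)=t(R-t)/2$. The function $K:=-g'/M$ satisfies
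\begin{equation}\label{K}
1-tK(t)=\frac{g(t)}{M(t)},\qquad K'(t)=\frac{f(t)g(t)}{M(t)^2}.
\end{equation}
Hence $K$ is an increasing homeomorphism of $(0,R]$ onto $(-\infty,1/R]$.

Let $X$ be a complete connected oriented surface of constant curvature with
nonempty $C^2$ boundary, and let $d$ be the distance from $\partial X$. Closed
bounded subsets of $X$ are compact. A \emph{ray} to an interior point $z$ is a
shortest path from $\partial X$ to $z$. It is a geodesic which meets
$\partial X$ only at its \emph{foot}, orthogonally. We write $x(y,t)$ for the
inner normal geodesic from $y\in\partial X$, and
\[
\lambda(y):=\sup\{t:\ d(x(y,t))=t\}>0 .
\]
When $\lambda(y)$ is finite, $z(y):=x(y,\lambda(y))$ is the \emph{cut point} of
$y$. The set $\Sigma$ of cut points is the \emph{cut locus}. A point reached by
two or more rays is the cut point of all their feet. A ray is \emph{focal} if
the differential of the $C^1$ map $x$ is singular at its endpoint.

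In a flat domain, let $a$ be the arc length on $\partial\Omega$ and $\nu$ the
outer unit normal, so that $d\nu=\kappa\,dy$. The metric in the coordinates
$(a,t)$ is
\begin{equation}\label{fermi}
dt^2+(1-t\kappa)^2\,da^2 .
\end{equation}
Comparison with the inscribed discs gives $t\kappa(y)<1$ for $t<\lambda(y)$. We
write $e^\perp$ for the rotation of a vector $e$ by $\pi/2$.

\begin{lemma}\label{l:local}
Let $z$ be an interior point of $X$ with no focal ray. Then $z$ has finitely
many rays. Let $y_1,\dots,y_m$ be their feet, and let $\nu_1,\dots,\nu_m$ be
the unit vectors at $z$ pointing towards them, in cyclic order.

If $m=1$, then $\lambda(y)>t$ for all $(y,t)$ near $(y_1,d(z))$.

If $m\geq2$, let $2\theta_i\in(0,2\pi)$ be the angle from $\nu_i$ to
$\nu_{i+1}$. Near $z$ the set $\Sigma$ consists of $m$ arcs of class $C^2$
issuing from $z$, and the $i$-th arc is tangent to the bisector of that angle.
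The other points of these arcs have exactly two rays. The map $y\mapsto z(y)$
sends the two one-sided neighbourhoods of $y_i$ onto the arcs $i-1$ and $i$, by
$C^1$ diffeomorphisms.
\end{lemma}

\begin{proof}
The set of feet is compact, and it is discrete by the inverse function theorem.
Let $d_i$ be the $t$-component of the local inverse of $x$ at $(y_i,d(z))$. Its
gradient is $\partial_tx$, so $d_i$ is of class $C^2$. The rays to points near
$z$ have their feet near the $y_i$. Hence $d=\min_id_i$ near $z$, and the rays
correspond to the indices which attain the minimum. Where only one index does
so, the ray can be prolonged. This settles the case $m=1$.

For $m\geq2$ the sets $\{d_i=d_j\}$ are $C^2$ curves, since the $\nu_i$ are
distinct. Moreover
\[
d_i(\exp_zw)=d(z)-\pscal{\nu_i}{w}+O(|w|^2).
\]
So, for small $w\neq0$, a single index attains the minimum unless the direction
of $w$ is close to one of the bisectors. Close to the $i$-th bisector only $i$
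and $i+1$ compete. Thus $\{d=d_i\}$ is the sector between the arcs $i-1$ and
$i$. These arcs make angles $\theta_{i-1},\theta_i\in(0,\pi)$ with $\nu_i$, on
opposite sides, and the last assertion follows by transversality.
\end{proof}

In a flat domain the case $m=1$ shows that the set $\{(y,t):0<t<\lambda(y)\}$
is open, and that $x$ is a $C^1$ diffeomorphism from it onto
$\Omega\setminus\Sigma$.

\begin{lemma}\label{l:K}
A flat domain is admissible if and only if
\begin{equation}\label{kK}
\lambda\leq R\qquad\text{and}\qquad\kappa=K(\lambda)
\qquad\text{on }\partial\Omega .
\end{equation}
In this case $\lambda$ is continuous, and the ray from $y$ to $z(y)$ is focal
if and only if $\lambda(y)=R$. Moreover $\Sigma$ has measure zero and is a
deformation retract of $\Ob$.
\end{lemma}

\begin{proof}
If $\lambda(y)=+\infty$, then $\kappa(y)\leq0$ and $\varphi(y)>c$ by
\eqref{hyp}. If $\lambda$ is finite, then
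$\varphi=F(\lambda)-\kappa M(\lambda)$, so $\varphi=c$ means
$\kappa=K(\lambda)$. In that case \eqref{K} gives
$g(\lambda)=M(\lambda)(1-\lambda\kappa)\geq0$. Hence $\lambda\leq R$, with
equality exactly for focal rays.

The function $\lambda=K^{-1}(\kappa)$ is continuous. Its graph is a null set,
and therefore so is its image $\Sigma$ under $x$. Finally, $x$ is a proper
continuous map of $\{0\leq t\leq\lambda(y)\}$ onto $\Ob$, hence a quotient map.
Sliding along the rays then gives the retraction.
\end{proof}

Both sides of Theorem \ref{t:main} will be encoded by objects of the following
kind.

\begin{definition}\label{d:sk}
Let $h$ be either $g$ on $I=(0,R)$ or $\sin$ on $I=(0,\pi)$. Let $\Sigma$ be a
connected, complete, locally finite metric graph whose vertices have degree at
least $3$, with a cyclic order of the outgoing edges at each vertex. Edges may
be half-lines, and $\Sigma$ may be a line or a circle. An
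\emph{$h$-skeleton} is such a graph together with a continuous function
$\rho\colon\Sigma\to I$ with the following two properties.
\begin{itemize}
\item[(S1)] On each oriented edge there is a function $\theta$ with values in
$(0,\pi)$ such that, with respect to the arc length $s$,
\begin{equation}\label{ode}
\dot\rho=-\cos\theta,\qquad \dot\theta=\frac{h'(\rho)}{h(\rho)}\,\sin\theta .
\end{equation}
\item[(S2)] At each vertex the values of $\theta$ on the outgoing edges add up
to $\pi$.
\end{itemize}
The skeleton is \emph{uniform} if $\inf\rho>0$ and $\inf\sin\theta>0$.
\end{definition}

Reversing an edge changes $\theta$ into $\pi-\theta$. The \emph{weight}
$\tau:=h(\rho)\sin\theta$ is constant on each edge. The function
$h(\rho)\sin\theta$ is strictly log-concave on $I\times(0,\pi)$ and vanishes on
the boundary. So the orbits of \eqref{ode} are its level sets, namely one
equilibrium point and the closed curves around it. In particular, a skeleton
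with finitely many edges is uniform.

\section{The geometric result}\label{secgeo}

We begin with the conservation law. Suppose that $\Omega$ is admissible and
$\lambda(y)<R$. All the feet of $z(y)$ have the same cut value, so no ray to
$z(y)$ is focal. Thus Lemma \ref{l:local} applies at $z(y)$, with $m\geq2$.

\begin{lemma}\label{l:edge}
In this situation the arcs of $\Sigma$ issuing from $z(y)$ are straight. On
each of them put $\rho:=d$, and let $\theta$ be the angle between the arc and
the direction of either foot. Then \eqref{ode} holds with $h=g$, and each foot
moves with speed
\begin{equation}\label{speed}
\Big|\frac{da}{ds}\Big|=\frac{M(\rho)}{g(\rho)}\,\sin\theta .
\end{equation}
\end{lemma}

\begin{proof}
Parametrize the arc as $z(s)$, and develop a neighbourhood of the two rays into
the plane. The feet are $y_i=z+\rho\nu_i$, $i=1,2$, and
$\dot\nu_i=K(\rho)\dot y_i$ by \eqref{kK}. Using \eqref{K} we find
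\begin{equation}\label{feet}
\dot y_i=\frac{M(\rho)}{g(\rho)}\,(\dot z+\dot\rho\,\nu_i),\qquad
\dot\nu_i=-\frac{g'(\rho)}{g(\rho)}\,(\dot z+\dot\rho\,\nu_i).
\end{equation}
The second identity reads
$\frac{d}{ds}\big(g(\rho)\nu_i\big)=-g'(\rho)\dot z$, and the right-hand side
does not depend on $i$. Hence
\begin{equation}\label{force}
g(\rho)\,(\nu_1-\nu_2)\quad\text{is a constant nonzero vector.}
\end{equation}
Since $\dot\rho=-\pscal{\nu_i}{\dot z}$ for both $i$, this vector is orthogonal
to $\dot z$. So $\dot z=e$ is constant, and we can write
$\nu_{1,2}=\cos\theta\,e\pm\sin\theta\,e^\perp$. Then
\[
\dot\rho=-\cos\theta,\qquad
\dot z+\dot\rho\,\nu_1=-\sin\theta\,\nu_1^\perp,\qquad
\dot\nu_1=\dot\theta\,\nu_1^\perp,
\]
and \eqref{feet} gives the remaining claims.
\end{proof}

The next lemma takes the place of a strong maximum principle.

\begin{lemma}\label{l:nofocal}
Let $\Omega$ be admissible and different from the disc of radius $R$. Then
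$\lambda<R$ everywhere. If in addition $\Omega$ is simply connected, two rays
to the same point have their feet on different components of $\partial\Omega$.
\end{lemma}

\begin{proof}
The functions $d$, $\lambda$, $\kappa$ lift to the universal cover, and every
isometry of a disc has a fixed point. So we may assume that $\Omega$ is simply
connected. We identify tangent vectors with vectors of $\R^2$ through a
developing map.

\smallskip
\textsl{Step 1: if two points $y_1\neq y_2$ of one component of
$\partial\Omega$ have the same cut point $z$, then $d(z)=R$.}

Let $\gamma$ be a boundary arc joining $y_1$ to $y_2$. Together with the two
rays it forms a Jordan curve. This curve bounds a compact disc $D\subset\Ob$
with $D\cap\partial\Omega=\gamma$. Any other ray can meet those two rays only
at $z$, where it ends. Hence $D$ is the union of the rays issuing from
$\gamma$. Along them $\nabla d=-\nu(y)$, and $\Sigma$ is a null set, so
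\eqref{fermi} yields
\[
\int_D\nabla\big(F(d)-c\big)=-\int_\gamma\varphi\,\nu\,da=-c\int_\gamma\nu\,da .
\]
Let $N_1,N_2$ be the outer normals of $D$ along the two rays. Since $F-c=-g'$,
the divergence theorem shows that the same integral equals
\[
-c\int_\gamma\nu\,da-g(d(z))\,(N_1+N_2).
\]
As $N_1+N_2=\pm(\nu(y_1)-\nu(y_2))^\perp\neq0$, we get $g(d(z))=0$.

\smallskip
\textsl{Step 2: on each component $\Gamma$ of $\partial\Omega$, either
$\lambda<R$ or $\lambda\equiv R$.}

By Lemmas \ref{l:local} and \ref{l:edge}, on the open set
$\Gamma\cap\{\lambda<R\}$ the function $\lambda$ is locally piecewise $C^1$,
with
\begin{equation}\label{slope}
\Big|\frac{d\lambda}{da}\Big|=\frac{g(\lambda)}{M(\lambda)}\,|\cot\theta| .
\end{equation}
By Step 1 the second foot of $z(y)$ lies in the closed set
$\partial\Omega\setminus\Gamma$. It is joined to $y$ by a chord of the disc of
radius $\lambda(y)$ about $z(y)$. Hence
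\begin{equation}\label{chord}
2R\sin\theta\geq2\lambda\sin\theta\geq\dist(y,\partial\Omega\setminus\Gamma).
\end{equation}
On a compact arc of $\Gamma$, both $\sin\theta$ and $M(\lambda)$ are therefore
bounded away from zero, while $g(\lambda)\leq|g'(R)|(R-\lambda)$. So
$\log(R-\lambda)$ has bounded derivative on the part of that arc where
$\lambda<R$. The set $\Gamma\cap\{\lambda<R\}$ is thus closed as well as open.

\smallskip
\textsl{Step 3: conclusion.}

Suppose that $\lambda\equiv R$ on $\Gamma$. Then $\kappa\equiv1/R$, the cut
point $z$ is constant along $\Gamma$, and $\nu$ turns at constant speed. As
$\Gamma$ is complete, every direction at $z$ is that of a ray. The disc of
radius $R$ about $z$ is embedded, because it develops isometrically into the
plane, and its boundary circle lies in $\partial\Omega$. This disc is then open
and closed in $\Omega$, contrary to our assumption. So $\lambda<R$ everywhere,
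and Step 1 gives the second assertion.
\end{proof}

Therefore, if $\Omega$ is admissible and is not the disc, Lemma \ref{l:local}
applies at every interior point. The cut locus is a closed, connected, locally
finite graph with straight edges, and $(\Sigma,d|_\Sigma)$ is a $g$-skeleton.
Property (S2) holds because the angles $2\theta_i$ add up to $2\pi$.

\begin{proposition}\label{p:flat}
The map $\Omega\mapsto(\Sigma,d|_\Sigma)$ is a bijection from the admissible
flat domains with bounded boundary curvature, the disc excluded, onto the
isomorphism classes of uniform $g$-skeleta.
\end{proposition}

\begin{proof}
\textsl{Step 1: the skeleton is uniform.}

By \eqref{kK}, $\kappa$ is bounded if and only if
$\varepsilon:=\inf\lambda>0$. In the universal cover the set
$\{d<\varepsilon\}$ is then a disjoint union of collars, one for each boundary
component. So distinct components are at distance at least $\varepsilon$, and
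\eqref{chord} gives $\sin\theta\geq\varepsilon/(2R)$.

\smallskip
\textsl{Step 2: the skeleton determines the domain.}

To each oriented edge $E$ we associate the piece
\begin{equation}\label{piece}
Q_E:=\{(s,t):\ s\in E,\ 0\leq t\leq\rho(s)\}
\quad\text{with metric}\quad dt^2+J^2ds^2,
\end{equation}
where
\begin{equation}\label{Jflat}
J:=\frac{\sin\theta}{g(\rho)}\,\big(M(\rho)+t\,g'(\rho)\big).
\end{equation}
By \eqref{fermi}, \eqref{kK} and \eqref{speed}, this is the region swept by the
rays which reach $E$ from the left. By Lemma \ref{l:local}, $\Ob$ is obtained
from these pieces as follows. The pieces of two opposite oriented edges are
glued along $\{t=\rho\}$. At each vertex the lateral sides are glued in pairs
according to the cyclic order, preserving $t$. All these data depend only on
the skeleton.

\smallskip
\textsl{Step 3: every uniform skeleton arises.}

Given a uniform $g$-skeleton, define the pieces by \eqref{piece} and
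\eqref{Jflat}, and glue them as above. The function $J$ is affine in $t$. It
equals $\sin\theta\,M(\rho)/g(\rho)$ at $t=0$ and $\sin\theta$ at $t=\rho$. So
$J$ is bounded below by a positive constant, independent of the edge.

Fix a unit vector $e\in\R^2$ and set
\begin{equation}\label{Psi}
\nu(s):=\cos\theta\,e+\sin\theta\,e^\perp,\qquad
\Psi(s,t):=s\,e+(\rho(s)-t)\,\nu(s).
\end{equation}
From \eqref{ode} and $M(\rho)=g(\rho)-\rho g'(\rho)$ we get
\[
\partial_t\Psi=-\nu,\qquad\partial_s\Psi=-J\nu^\perp,\qquad
\dot\nu=K(\rho)\,\partial_s\Psi(s,0).
\]
Thus $\Psi$ is an isometric immersion of $Q_E$ into the plane. The lateral
sides are straight. The side $\{t=\rho\}$ is straight, has arc length $s$, and
makes the angle $\theta$ with the lateral side at the initial vertex. The side
$\{t=0\}$ is orthogonal to the segments $\{s=\mathrm{const}\}$ and has
curvature $K(\rho)$.

By (S2), the total angle at each vertex of the glued surface is $2\pi$. At each
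junction on $\{t=0\}$ two right angles meet, and the curvature is continuous.
We obtain an oriented flat surface $\Ob$ with $C^2$ boundary. Its projection
$(s,t)\mapsto s$ onto $\Sigma$ is proper, and it is Lipschitz by the lower
bound on $J$. Since $\Sigma$ is complete, so is $\Ob$.

The function $t$ is $1$-Lipschitz and vanishes on the boundary, and the
segments $\{s=\mathrm{const}\}$ have unit speed. Hence $d=t$. Each point of
$\Sigma$ ends at least two of these segments, so $\Sigma$ is the cut locus and
$\lambda=\rho$. By Lemma \ref{l:K} the domain is admissible, and
$K(\inf\rho)\leq\kappa\leq1/R$.
\end{proof}

We turn to the spherical side. On a spherical cone surface let
$d:=\dist(\cdot,P)$, and let $\Sigma$ be the set of points joined to $P$ by
more than one shortest path. This is the Voronoi graph; for compact surfaces,
the bound $d<\pi$ and the graph structure below can be found in
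\cite[Section 4]{MP}.

\begin{proposition}\label{p:sph}
The map $(S,P)\mapsto(\Sigma,d|_\Sigma)$ is a bijection from the spherical cone
surfaces, the sphere with one marked point excluded, onto the isomorphism
classes of uniform $\sin$-skeleta.
\end{proposition}

\begin{proof}
\textsl{Step 1: $d<\pi$.}

Suppose that $d(z)\geq\pi$. The exponential map at $z$ gives a local isometry
$\Theta\colon\Sp\setminus\{q\}\to S\setminus P$, which extends continuously to
$q$. If $\Theta(q)\notin P$, then $\Theta$ is a local isometry on all of $\Sp$.
Its image is then open and closed in $S$ and misses $P$, which is impossible.
Hence $\Theta(q)\in P$. So $\Theta\colon\Sp\setminus\{q\}\to S\setminus P$ is
proper, and it is a covering. Its deck transformations are rotations fixing
$q$. They also fix $-q$, and so they are trivial. This is the excluded case.

\smallskip
\textsl{Step 2: $\Sigma$ is a uniform skeleton.}

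Apply Lemma \ref{l:local} to $X=\{d\geq\varepsilon/2\}$. By Step 1 there are no
focal rays. So $\Sigma$ is a closed, locally finite graph satisfying (S2). It
is connected, since $X$ retracts onto it. In a local isometric chart with
values in $\Sp$, the functions $d_i+\varepsilon/2$ are the distances from
distinct points $p_i\in\Sp$. The edges lie on the bisectors of these points,
hence they are geodesics. Along a geodesic of $\Sp$ the distance from a point
satisfies $\ddot\rho=(1-\dot\rho^2)\cot\rho$. This is \eqref{ode} with
$h=\sin$.

Clearly $\rho\geq\varepsilon$. Let $z$ be an interior point of an edge. The
exponential map at $z$ extends to the closed spherical cap of radius $\rho(z)$.
Exactly two points $p_1\neq p_2$ of the boundary circle are sent into $P$. The
shorter arc of the circle between them has length
\[
2\min\{\theta,\pi-\theta\}\sin\rho\leq\pi\sin\theta .
\]
If this were less than $\varepsilon$, the image of the arc would stay in one
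cone $B_\varepsilon(p)$ and would begin and end at $p$. A developing map of the
cone sends the tip to a single point of $\Sp$, so we would have $p_1=p_2$.
Hence $\sin\theta\geq\varepsilon/\pi$.

\smallskip
\textsl{Step 3: reconstruction.}

Let $z(s)$ run along the equator of $\Sp\subset\R^3$ at unit speed, and let $N$
be the pole on its left. For a solution of \eqref{ode} with $h=\sin$, put
\[
\nu:=\cos\theta\,\dot z+\sin\theta\,N,\qquad
\Psi(s,t):=\cos(\rho-t)\,z+\sin(\rho-t)\,\nu .
\]
With $\nu^\perp=-\sin\theta\,\dot z+\cos\theta\,N$, a direct computation gives
\begin{equation}\label{Jsph}
\partial_s\Psi=-J\nu^\perp,\qquad J:=\frac{\sin\theta}{\sin\rho}\,\sin t .
\end{equation}
Therefore $S$ is obtained by gluing the pieces \eqref{piece}, with this new
$J$, by the same rule as before, and then collapsing each component of
$\{t=0\}$ to a point. So the skeleton determines $(S,P)$.

Conversely, carry out this construction for any uniform $\sin$-skeleton. The
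pieces have curvature $1$, they are glued along geodesics, and the total angle
at each vertex is $2\pi$. On each component of $\{t<\inf\rho\}$ the metric is
$dt^2+\sin^2t\,d\phi^2$, where
\begin{equation}\label{dphi}
d\phi=\frac{\sin\theta}{\sin\rho}\,ds .
\end{equation}
Such a component follows a walk in $\Sigma$ which is either closed or uses each
oriented edge at most once. In the second case both halves of the walk have
infinite length, because $\Sigma$ is complete and locally finite. Then $\phi$
ranges over $\R$, by uniformity. So each component is a cone.

It remains to check completeness. Along a Cauchy sequence $t$ converges. If the
limit is $0$, the sequence converges to the tip of a cone. If it is positive,
we argue as in Proposition \ref{p:flat}, since $J\geq\sin\theta\sin\delta$ for
$\delta\leq t\leq\rho$. Finally $d=t$ as before, so the skeleton of the surface
is the given one.
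\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Define an increasing homeomorphism $r\colon[0,R]\to[0,\pi]$ by
\[
g(t)=g_0\sin r(t).
\]
For $t\neq\lambda_0$ we have $r'=g'/(g_0\cos r)>0$. By Taylor's formula, this
tends to $\sqrt{f(\lambda_0)/g_0}$ as $t\to\lambda_0$. So $r$ is a $C^1$
diffeomorphism of the closed intervals.

Given a $g$-skeleton, keep the graph and the angles $\theta$, and set
\[
\tilde\rho:=r(\rho),\qquad d\tilde s:=r'(\rho)\,ds .
\]
Since $g'/g=r'\cot r$, system \eqref{ode} becomes
\[
\frac{d\tilde\rho}{d\tilde s}=-\cos\theta,\qquad
\frac{d\theta}{d\tilde s}=\cot\tilde\rho\,\sin\theta .
\]
Condition (S2) is unchanged. The two metrics on the graph are bi-Lipschitz
equivalent, and the substitution can be inverted. We thus have a bijection
between uniform $g$-skeleta and uniform $\sin$-skeleta, which divides the
weights by $g_0$.

Now combine Propositions \ref{p:flat} and \ref{p:sph}, and match the two
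excluded objects with each other. The topological assertions hold because both
surfaces are glued from homeomorphic pieces by the same rule.
\end{proof}

\begin{remark}
Write the Voronoi cell of $p\in P$ in polar coordinates as
$\{t\leq r(\lambda(\phi))\}$. By \eqref{speed} and \eqref{dphi}, the
corresponding component of $\partial\Omega$ is the curve with
\begin{equation}\label{recover}
da=\frac{M(\lambda)}{g_0\,r'(\lambda)}\,d\phi,\qquad
\kappa\,da=-\cos r(\lambda)\,d\phi .
\end{equation}
Note also that the compact admissible flat surfaces correspond exactly to the
closed spherical surfaces with conical points. So the symmetry of bounded
solutions is lost as soon as the flat structure is allowed to have holonomy.
\end{remark}

\section{Application to planar domains and to constant mean curvature
surfaces}\label{secapp}

\begin{example}\label{e:band}
For $\tau\in(0,g_0]$, let $(\rho,\theta)$ be the periodic solution of
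\eqref{ode} with $h=g$ and weight $\tau$. It defines a uniform skeleton on
$\Sigma=\R$. By \eqref{Psi}, the boundary of the associated domain develops
onto the curves
\[
s\mapsto\big(s+\rho\cos\theta,\ \pm\rho\sin\theta\big).
\]
The first coordinate has derivative $\sin^2\theta\,M(\rho)/g(\rho)>0$. So these
curves are periodic graphs $x_2=\pm w_\tau(x_1)$. The developing map is proper
and its image lies in $\{|x_2|\leq R\}$. The number of preimages of a point
changes only across the two graphs, and there it changes by one. Hence the
developing map is a bijection onto $\Omega_\tau=\{|x_2|<w_\tau(x_1)\}$. For
$\tau=g_0$ we obtain the strip of width $2\lambda_0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{t:plane}]
By Section \ref{secgeo}, $\Sigma$ is a closed, connected, locally finite graph
in $\R^2$ with straight edges. On an oriented edge $E$ with direction $e$ and
weight $\tau_E$, the vector \eqref{force} equals $2\tau_Ee^\perp$. Around a
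vertex these vectors are the differences $g(\rho)(\nu_{i+1}-\nu_i)$. Hence
\[
\sum\tau_E\,e=0,
\]
the sum being over the outgoing edges.

We now use Maxwell's classical lifting. By the last identity, the symmetric
nonnegative matrix-valued measure which equals
$2\tau_E\,e^\perp\otimes e^\perp\,ds$ on each edge has curl-free rows. So it is
the Hessian of a convex function $U$ on $\R^2$. This function is affine on each
\emph{cell}, that is, on each component of $\R^2\setminus\Sigma$, and its
gradient jumps across every edge. This proves the first assertion. It also
shows that the cells are convex, being the interiors of the maximal sets where
$U$ is affine.

Near a point of $\Sigma$ with $m$ rays, $\nabla U$ takes the $m$ distinct
values $g(\rho)\nu_i+\mathrm{const}$. So the $m$ rays come from distinct cells.
Each component of $\partial\Omega$ lies in one cell, together with its rays
deprived of their cut points. Hence $\partial\Omega$ has at least two
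components, and at least three if $\Sigma$ has a vertex.

If $\Sigma$ has no vertex, it is a line and $\Omega$ is a band. It remains to
exclude vertices in the three cases, and for (ii) we have just done so. Observe
that at a vertex the angle between two consecutive edges satisfies, by (S2),
\begin{equation}\label{angle}
\theta_{i-1}+\theta_i<\pi .
\end{equation}
In case (i) some cell contains a half-plane. Being convex, it is itself a
half-plane. Its boundary line lies in $\Sigma$ and has no vertex, by
\eqref{angle}. As $\Sigma$ is connected, it equals this line.

In case (iii) the function $\lambda=K^{-1}(\kappa)$ is of class $C^1$. At a
foot $y_i$ of a vertex, its derivatives in the two directions leaving $y_i$ are
$-(g/M)\cot\theta_{i-1}$ and $-(g/M)\cot\theta_i$. By \eqref{angle} their sum
is not zero, a contradiction.
\end{proof}

\begin{example}\label{e:honey}
Consider the solution of \eqref{ode}, with $h=g$, which starts at
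$(\lambda_0,\pi/3)$. It satisfies $\pi/3\leq\theta\leq2\pi/3$, and it passes
through $(\lambda_0,2\pi/3)$ at arbitrarily large times $\ell$. In the regular
hexagonal tiling of side $\ell$, take either a zigzag path with $k-2\geq1$
vertices or a straight row of $j\geq1$ hexagons. Prolong the edges leaving this
figure to half-lines, which do not cross each other. Using the above solution
on every edge, we obtain a $g$-skeleton.

The associated domain embeds in $\R^2$ when $\ell$ is large. Indeed, consider
an edge leaving the origin in the direction $(1,0)$, and put
$b=(\sin\frac\pi3,-\cos\frac\pi3)$. The upper foot $y(s)$ satisfies
\[
\pscal{y(0)}{b}=0,\qquad\pscal{\dot y}{b}=|\dot y|\cos(\theta-\pi/3)>0 .
\]
So for $s>0$ the rays to this edge lie in the open sector $|\arg x|<\pi/3$.
The portions of band around adjacent edges therefore meet only along their
common ray. Those around non-adjacent edges are disjoint once these edges are
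more than $2R$ apart. We obtain simply connected admissible subsets of $\R^2$
with $k$ ends, and admissible subsets with $j$ holes and $2j+4$ ends. The whole
tiling gives a doubly periodic example.
\end{example}

We now recall what we need from \cite{GKS}. A \emph{$k$-point metric} is a
metric of curvature $1$ on the oriented open disc whose completion adds exactly
$k$ points, labelled in cyclic order. Such a metric consists of a spherical
$k$-gon with an infinite chain of slit spheres attached along each side
\cite[Section 2.1]{GKS}. So each added point is conical, of infinite angle. The
$k$-point metrics are therefore the spherical cone surfaces for which $P$ has
$k$ points and $S\setminus P$ is a disc.

The Main Theorem of \cite{GKS} states that, for $k\geq3$, the moduli space of
coplanar $k$-unduloids is homeomorphic to the space of $k$-point metrics, which
is a connected manifold of dimension $2k-3$. Moreover, the necksizes are the
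distances in $\Sp$ between the developed images of consecutive points of $P$.

\begin{proof}[Proof of Theorem \ref{t:cmc}]
Let $\Omega$ be admissible and simply connected, with $k\geq3$ boundary
components. Then $\Sigma$ is a tree, and it is not a line. We claim that it has
finitely many vertices.

Take a finite subtree with $j$ vertices. The number $m$ of edges leaving it is
at least $j+2$. On each of these edges choose an interior point. The two rays
to that point form a cross-cut which separates $\Ob$. The $m$ cross-cuts
enclose a compact region, which meets $\partial\Omega$ in $m$ arcs. A boundary
component which leaves the region at one end of a cross-cut could only return
through the other end, and this is excluded by Lemma \ref{l:nofocal}. So the
$m$ arcs lie on different components, and $j+2\leq m\leq k$. This proves the
claim.

Taking for the subtree the one spanned by all vertices, we see that $\Sigma$
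has exactly $k$ half-lines. Having finitely many edges, the skeleton is
uniform, so $\kappa$ is bounded. Theorem \ref{t:main} therefore gives a
bijection between our domains and the $k$-point metrics, and by \cite{GKS} with
the coplanar $k$-unduloids.

Over the $i$-th half-line, of weight $\tau_i$, the domain is isometric to an
end of $\Omega_{\tau_i}$ by \eqref{piece}. The corresponding half-line in $S$
develops into the great circle which bisects two consecutive points of $P$.
These points are at distance $n_i/2$ from that circle. The spherical law of
sines gives
\[
\sin(n_i/2)=\sin\tilde\rho\,\sin\theta=\tau_i/g_0 .\qedhere
\]
\end{proof}

\begin{remark}
The results of \cite{GKS} now transfer to problem \eqref{MK}. The simply
connected solutions with $k\geq3$ ends are parametrized by a connected manifold
of dimension $2k-3$. Those with three ends are parametrized by the ordered
triples of distinct points of $\Sp$, modulo rotations. At most $k-2$ of the
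ends can be half-strips, and this number is attained.
\end{remark}

\section{Application to PDE's of Monge--Kantorovich type}\label{secMK}

By a solution of \eqref{MK} we mean a pair of continuous functions $(u,v)$ on
$\Ob$, with $u$ locally Lipschitz, such that the first equation holds in the
sense of distributions. No condition is imposed at infinity. For bounded
domains of $\R^n$ the representation formula below is known \cite{CC, CCCG}. We
include a proof which covers our setting.

\begin{proposition}\label{p:MK}
Problem \eqref{MK} has a solution on a flat domain $\Omega$ if and only if
$\Omega$ is admissible. The solution is then unique, and it is given by
\begin{equation}\label{repr}
u=d,\qquad
v(x(y,t))=\int_t^{\lambda(y)}f(s)\,\frac{1-s\kappa(y)}{1-t\kappa(y)}\,ds,
\qquad v=0\ \text{ on }\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
Let $(u,v)$ be a solution. Then $0\leq u\leq d$. Let $\delta$ be the distance
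from a fixed point, and for $L>0$ put
\[
\psi:=(d-u)\,(L-\delta-u)_+ .
\]
This function is Lipschitz, has compact support in $\Ob$ and vanishes on
$\partial\Omega$, so it can be used as a test function. Almost everywhere on
$\{v>0\}$ we have $|\nabla u|=1$, and hence
\[
\pscal{\nabla u}{\nabla(d-u)}\leq0,\qquad
\pscal{\nabla u}{\nabla(\delta+u)}\geq0 .
\]
Therefore $\int f(u)\psi=\int v\pscal{\nabla u}{\nabla\psi}\leq0$. Since $f>0$
and $L$ is arbitrary, $u=d$.

In the coordinates \eqref{fermi} the equation becomes
$\partial_t[(1-t\kappa)v]=-(1-t\kappa)f(t)$. Thus
\begin{equation}\label{ray}
(1-t\kappa(y))\,v(x(y,t))=c-\int_0^tf(s)\,[1-s\kappa(y)]\,ds,
\qquad 0\leq t<\lambda(y).
\end{equation}
If $\lambda(y)$ were infinite, then $\kappa(y)\leq0$ and the right-hand side
would become negative, by \eqref{hyp}. So $\lambda(y)$ is finite, and
\[
\big(1-\lambda(y)\kappa(y)\big)\,v(z(y))=c-\varphi(y).
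\]
We show that the left-hand side vanishes. If $z=z(y)$ has only one ray, this
ray is focal by Lemma \ref{l:local}, and the first factor is zero. Otherwise we
blow up at $z$. The function $d$ is locally semiconcave in $\Omega$ (see
\cite{CS}). As $\eta\to0^+$, the functions $w\mapsto(d(z+\eta w)-d(z))/\eta$
therefore converge to
\[
d_0(w):=\min_\nu\pscal{-\nu}{w},
\]
and their gradients converge almost everywhere. Here the minimum is over the
directions of the feet of $z$. In the limit the equation gives
$v(z)\Delta d_0=0$. The function $d_0$ is concave and is not affine, so
$v(z)=0$. Hence $\varphi\equiv c$, and \eqref{ray} turns into \eqref{repr}.

Conversely, let $\Omega$ be admissible and define $(u,v)$ by \eqref{repr}. We
have $0\leq v\leq C(\lambda(y)-t)$, locally uniformly in $y$. So $v$ is
continuous on $\Ob$ by Lemma \ref{l:K}, and $v=c$ on $\partial\Omega$. Since
$\Sigma$ is a null set, an integration by parts along the rays gives
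$\int v\pscal{\nabla d}{\nabla\psi}=\int f(d)\psi$ for every test function
$\psi$.
\end{proof}

Theorems \ref{t:main}--\ref{t:cmc} are thus statements about the domains on
which \eqref{MK} is solvable. In the sandpile model discussed in \cite{CF},
where $f\equiv1$, they describe all the tables, bounded or not, from which
uniformly poured sand falls at the same rate along the whole edge.

\begin{thebibliography}{99}

\bibitem{Al} A.~D. Alexandrov, \emph{A characteristic property of spheres},
Ann. Mat. Pura Appl. 58 (1962), 303--315.

\bibitem{BCN} H.~Berestycki, L.~A. Caffarelli, L.~Nirenberg,
\emph{Monotonicity for elliptic equations in unbounded Lipschitz domains},
Comm. Pure Appl. Math. 50 (1997), 1089--1111.

\bibitem{CC} P.~Cannarsa, P.~Cardaliaguet, \emph{Representation of equilibrium
solutions to the table problem for growing sandpiles}, J. Eur. Math. Soc. 6
(2004), 435--464.

\bibitem{CCCG} P.~Cannarsa, P.~Cardaliaguet, G.~Crasta, E.~Giorgieri,
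\emph{A boundary value problem for a PDE model in mass transfer theory:
representation of solutions and applications}, Calc. Var. Partial Differential
Equations 24 (2005), 431--457.

\bibitem{CS} P.~Cannarsa, C.~Sinestrari, \emph{Semiconcave functions,
Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, 2004.

\bibitem{CFM} A.~Cerezo, I.~Fern\'andez, P.~Mira, \emph{On the classification
of Serrin planar domains}, arXiv:2601.09649.

\bibitem{CF} G.~Crasta, I.~Fragal\`a, \emph{A new symmetry criterion based on
the distance function and applications to PDE's}, arXiv:1207.6344.

\bibitem{DPW} M.~del Pino, F.~Pacard, J.~Wei, \emph{Serrin's overdetermined
problem and constant mean curvature surfaces}, Duke Math. J. 164 (2015),
2643--2722.

\bibitem{FMW} M.~M. Fall, I.~A. Minlend, T.~Weth, \emph{Unbounded periodic
solutions to Serrin's overdetermined boundary value problem}, Arch. Ration.
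Mech. Anal. 223 (2017), 737--759.

\bibitem{GKS} K.~Gro\ss e-Brauckmann, R.~B. Kusner, J.~M. Sullivan,
\emph{Coplanar constant mean curvature surfaces}, Comm. Anal. Geom. 15 (2007),
985--1023; arXiv:math/0509210.

\bibitem{HM} L.~Hauswirth, P.~Mira, \emph{All Serrin bands are unduloidal},
arXiv:2610.20581.

\bibitem{KKS} N.~Korevaar, R.~Kusner, B.~Solomon, \emph{The structure of
complete embedded surfaces with constant mean curvature}, J. Differential Geom.
30 (1989), 465--503.

\bibitem{KP} R.~S. Kulkarni, U.~Pinkall, \emph{A canonical metric for M\"obius
structures and its applications}, Math. Z. 216 (1994), 89--129.

\bibitem{MP} G.~Mondello, D.~Panov, \emph{Spherical surfaces with conical
points: systole inequality and moduli spaces with many connected components},
Geom. Funct. Anal. 29 (2019), 1110--1193.

\bibitem{RRS1} A.~Ros, D.~Ruiz, P.~Sicbaldi, \emph{A rigidity result for
overdetermined elliptic problems in the plane}, Comm. Pure Appl. Math. 70
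(2017), 1223--1252.

\bibitem{RRS2} A.~Ros, D.~Ruiz, P.~Sicbaldi, \emph{Solutions to overdetermined
elliptic problems in nontrivial exterior domains}, J. Eur. Math. Soc. 22
(2020), 253--281.

\bibitem{S} J.~Serrin, \emph{A symmetry problem in potential theory}, Arch.
Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{T} M.~Traizet, \emph{Classification of the solutions to an
overdetermined elliptic problem in the plane}, Geom. Funct. Anal. 24 (2014),
690--720.

\end{thebibliography}

\end{document}
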